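\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\cut}{{\upharpoonright}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Splitting of supermartingales with finite look-ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Muchnik found a non-random sequence that defeats all lower
semicomputable supermartingales betting only on even or only on odd
bits. We show that this remains possible when the players may look
any finite distance ahead at the bits they skip, and that one
sequence serves all infinite decidable sets of skipped positions.
For the original problem, without look-ahead, we obtain a sequence of
effective packing dimension below $0.733$, and we determine the
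computable product measures for which the theorem holds.
\end{abstract}

\section{Supermartingales that skip some bits}

We write $x\pre y$ if the binary string $x$ is a prefix of $y$,
$\Lambda$ for the empty string, and $\omega\cut n$ for the first $n$
bits of a sequence $\omega=\omega_1\omega_2\ldots$ Until the last
section, $\mu(x)=2^{-|x|}$ is the uniform measure. A
\emph{supermartingale} is a function $t\ge0$ on strings with
        $$
\mu(x)t(x)\ge\mu(x0)t(x0)+\mu(x1)t(x1).
        $$
One thinks of $t(x)$ as the money owned by a player who has bet at
fair odds on the bits of $x$. The player \emph{wins} on $\omega$ if
$\sup_n t(\omega\cut n)=\infty$. We call $t$ \emph{lower
semicomputable} if an algorithm, given $x$, enumerates the rationals
below $t(x)$. One such supermartingale $\mm$, with
$\mm(\Lambda)\le1$, dominates all the others up to constant factors.
A sequence is (Martin-L\"of) \emph{random} exactly when $\mm$ does
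not win on it; see~\cite{suv}.

A supermartingale \emph{abstains at $x$} if $t(x0)\le t(x)$ and
$t(x1)\le t(x)$. It \emph{abstains on} a set $D$ of positions if it
abstains at every $x$ with $|x|+1\in D$. (Muchnik requires equalities
here, so his supermartingales are among ours.)

A player who never bets on the positions in $D$ can fairly be shown
the bits in these positions in advance. Denote this part of $\omega$
by $\omega_D$. A \emph{$D$-gambler} is a function $t(x,\beta)$ of a
string $x$ and an oracle $\beta\in\{0,1\}^D$ with two properties.
First, for every $\beta$ the function $t(\cdot,\beta)$ is a
supermartingale that abstains on $D$, and $t(\Lambda,\beta)\le1$.
Second, a machine with input $x$ and oracle $\beta$ enumerates the
rationals below $t(x,\beta)$. The gambler \emph{wins} on $\omega$ if
$\sup_n t(\omega\cut n,\omega_D)=\infty$.

The enumeration never ends, so one value $t(x,\beta)$ may depend on
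infinitely many bits of $\beta$. The gambler has \emph{finite
look-ahead} if for each $x$ some finite set of oracle positions
determines $t(x,\beta)$. No computable bound for this set is
required. More generally, the gambler is \emph{regular} if for each
$x$ the function $\beta\mapsto t(x,\beta)$ is continuous at almost
every $\beta$. For example, this is so if on each input the machine
almost surely asks only finitely many questions.

\section{Odd/even splitting and look-ahead}

By van Lambalgen's theorem~\cite{lam}, a sequence is random if and
only if its even and odd halves are random relative to each other.
Hence every non-random sequence is beaten by a $D$-gambler, where $D$
is the set of even or the set of odd positions. Muchnik~\cite{much}
proved that the oracle cannot be taken away: there is a non-random
sequence on which no lower semicomputable supermartingale wins if it
abstains on all even or on all odd positions.

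This result is known as Muchnik's paradox. Its counterparts for
on-line complexity are studied in~\cite{csvv,bau}. Barmpalias and
Liu~\cite{bl1} extended it to supermartingales that abstain on an
arbitrary residue class, and to those that may bet on only one of the
two outcomes. In these results the player sees only the past. So one
could still hope to recover van Lambalgen's theorem by letting the
player see sufficiently far into the future. Our main result says
that no finite distance is sufficient.

\medskip

\textbf{Theorem 1}.
\emph{There is a non-random sequence $\omega$ such that, for every
infinite decidable set $D$, no regular $D$-gambler wins on $\omega$.
In particular, no $D$-gambler with finite look-ahead wins on
$\omega$.}

\smallskip

The words ``almost every'' in the definition of regularity cannot be
replaced by ``outside a set of measure $\eps$'', for any $\eps>0$.
Indeed, for a non-random $\omega$ take the winning gambler given by
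van Lambalgen's theorem, and make it zero for all oracles that differ
from $\omega_D$ in the first $\lceil\log_2(1/\eps)\rceil$ bits. It
still wins on $\omega$. Nor can $D$ be finite, since
$\mm(x)2^{-|D\cap[1,|x|]|}$ is a supermartingale that abstains on $D$.

Restricted access to the oracle has also been studied for computable
martingales \cite{mr,bau2}, and Liu and Meng~\cite{lm} have separated
Kolmogorov--Loveland randomness from Martin-L\"of randomness. The
stakes in those separations are computable, whereas our gamblers may
keep raising them forever. We do not know whether Theorem~1 remains
true if continuity is required only at the actual oracle $\omega_D$.

The supermartingale $\mm(x)2^{-|D\cap[1,|x|]|}$, for sparse $D$,
shows that $\mm$ must grow very slowly along any sequence satisfying
Theorem~1. In Muchnik's original setting it can grow exponentially.
The \emph{effective packing dimension} of $\omega$ is
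$\limsup_n K(\omega\cut n)/n$, where $K$ is prefix complexity.
Barmpalias and Liu~\cite{bl2} showed that a paradoxical sequence can
have dimension at most $\log_2\sqrt3=0.792\ldots$, and cannot have
dimension below $1/2$. We improve the first bound; the optimal value
remains unknown.

\medskip

\textbf{Theorem 2}.
\emph{There is a sequence of effective packing dimension less than
$0.733$ on which no lower semicomputable supermartingale wins if it
abstains on all even or on all odd positions.}

\smallskip

Theorem~1 is proved in Sections~\ref{s-game}--\ref{s-local}, and
Theorem~2 in Section~\ref{s-dim}. In Section~\ref{s-meas} we turn to
non-uniform measures, and remove Muchnik's assumption that the
conditional probabilities are bounded away from zero.

\section{Reduction to a game}\label{s-game}

\subsection*{Keeping the winnings}

We first need the usual conversion of unbounded capital into capital
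that tends to infinity, in a form that preserves continuity. The
following formula, of Az\'ema--Yor type, does this
(compare~\cite{dawid}).

\medskip

\textbf{Lemma 1}. \emph{For a supermartingale $t$ let
        $$
H(x)=\max\Bigl\{1,\ \max_{y\pre x}t(y)\Bigr\},\qquad
\hat t(x)=\ln H(x)+\frac{t(x)}{H(x)}.
        $$
Then $\hat t$ is a supermartingale, abstains wherever $t$ does, and
tends to infinity along every sequence on which $t$ wins. Moreover,
$\hat t(x)$ is a computable, continuous, non-decreasing function of
the numbers $t(y)$, $y\pre x$.}

\textbf{Proof}: For $\lambda\ge1$ let $t^\lambda(x)=\lambda$ if
$H(x)>\lambda$, and $t^\lambda(x)=t(x)$ otherwise. In the first case
$t^\lambda(xb)=\lambda$ for both bits $b$, and in the second
$t^\lambda(xb)=\min\{t(xb),\lambda\}$. So $t^\lambda$ is a
supermartingale that abstains wherever $t$ does. It is also
non-decreasing in the values of $t$. These properties pass to
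$\int_1^\infty t^\lambda(x)\lambda^{-2}\,d\lambda=\hat t(x)$. The
other claims are immediate from the formula.

\subsection*{Probes}

Next we get rid of the oracle. Only one property of a regular gambler
will be kept: there are sets of arbitrarily small measure on which its
average gain is negligible.

An \emph{antichain} is a finite set $X$ of strings, none a prefix of
another. We write
        $$
\mu(X)=\sum_{x\in X}\mu(x),\qquad
T(X)=\frac1{\mu(X)}\sum_{x\in X}\mu(x)T(x)
        $$
for its measure and for the mean of a supermartingale $T$ over it.
We say that $T$ \emph{admits probes} if from positive integers $m,r$
one can compute an antichain $P(m,r)$ of strings of length at least
$m$ with the following properties.

\smallskip

(P1) For every $y$ of length $m$, the extensions of $y$ in $P(m,r)$
have total measure between $(1-1/m)2^{-r}\mu(y)$ and $2^{-r}\mu(y)$.

(P2) For every string $y$,
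        $$
\limsup_{m\to\infty}\ \sup_r\ 2^r\!\!\sum_{x\in P(m,r),\ y\pre x}\!\!
\mu(x)T(x)\ \le\ \mu(y)T(y).
        $$

\textbf{Lemma 2}. \emph{Let $D$ be infinite and decidable, and let
$t$ be a regular $D$-gambler. There is a lower semicomputable
supermartingale $T$, without oracle, that admits probes and tends to
infinity along every sequence on which $t$ wins.}

\textbf{Proof}: Apply Lemma~1 for each oracle. The function
$\hat t(x,\beta)$ is lower semicomputable with oracle $\beta$. For
fixed $x$ it is almost everywhere continuous, and it is bounded
because $t(x,\beta)\le2^{|x|}$. Let $\xi$ be a uniformly distributed
sequence, and put
        $$
T(x)=\E\bigl[\hat t(x,\xi_D)\bigm|x\pre\xi\bigr].
        $$
This function is lower semicomputable. When $\xi_D$ is fixed, the
process $\hat t(\xi\cut n,\xi_D)$ is a supermartingale in the
probabilistic sense: it does not increase at positions in $D$, and
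the other bits are still fair and independent. Averaging shows that
$T$ is a supermartingale.

Suppose $t(\omega\cut n,\omega_D)>N$. The machine discovers this after
finitely many questions, so the same inequality holds for all
sequences that share a long enough prefix with $\omega$. Hence
$T\ge\ln N$ on all long prefixes of $\omega$. Thus $T$ tends to
infinity wherever $t$ wins.

Let $W$ consist of the first $r$ elements of $D$ that exceed $m$, and
let $n=\max W$. Define $P(m,r)$ as the set of strings of length $n$
with zeros at all positions in $W$. Then (P1) holds. To check (P2),
let $m\ge|y|$, and let $Z$ be the event that $\xi$ is zero on $W$.
Let $g_m(\beta)$ be the supremum of $\hat t(y,\beta')$ over all
$\beta'$ that agree with $\beta$ up to position $m$. Since $Z$
depends only on $\xi_D$, the sum in (P2) equals
\begin{align*}
\E\bigl[\hat t(\xi\cut n,\xi_D);\ y\pre\xi,\ Z\bigr]
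 &\le\E\bigl[\hat t(y,\xi_D);\ y\pre\xi,\ Z\bigr]\\
 &\le\E\bigl[g_m(\xi_D);\ y\pre\xi,\ Z\bigr]
  =2^{-r}\,\E\bigl[g_m(\xi_D);\ y\pre\xi\bigr].
\end{align*}
The equality holds because $Z$ is independent of the first $m$ bits.
The last expectation does not depend on $r$. As $m$ grows,
$g_m(\beta)$ tends to $\hat t(y,\beta)$ at every point of continuity,
so this expectation tends to $\mu(y)T(y)$ by bounded convergence.

\subsection*{The game}

As in~\cite{much}, we describe the construction as a game between
Mathematician (M) and Adversary (A). Adversary enumerates from below
supermartingales $T_1,\dots,T_k$ that admit probes, and M knows the
algorithms for the probes. We measure A's capital by
        $$
\Phi(x)=\sqrt{T_1(x)}+\dots+\sqrt{T_k(x)}.
        $$
A string $z$ with $\Phi(z)<1$ is given. Mathematician enumerates a
supermartingale of her own, and wins if it is unbounded on the set
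$\{x: z\pre x,\ \Phi(x)<1\}$. The symbols $T_i$ and $\Phi$ always
denote limit values.

\medskip

\textbf{Main Lemma}. \emph{Some computable strategy of M wins this
game. Consequently, if $T_1,\dots,T_k$ are lower semicomputable, then
$\mm$ is unbounded on $\{x: z\pre x,\ \Phi(x)<1\}$.}

\smallskip

Let us derive Theorem~1. There are countably many regular gamblers,
for all infinite decidable sets $D$ together. Let $T_1,T_2,\ldots$ be
the supermartingales that Lemma~2 gives for them; the list need not
be effective. We add them one at a time with small weights, as
in~\cite{bl1}. Namely, we choose strings
$\Lambda=z_0\pre z_1\pre\ldots$ and positive rationals
$w_1,w_2,\ldots$ so that
        $$
\sum_{i\le k}\sqrt{w_iT_i(z_k)}<1,\qquad \mm(z_k)>k\qquad(k\ge1).
        $$
Given $z_{k-1}$, take $w_k$ so small that the sum with $k$ terms is
less than $1$ at $z_{k-1}$. The Main Lemma, applied to
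$w_1T_1,\dots,w_kT_k$, provides $z_k$.

Since $\mm(z_k)\to\infty$, the strings $z_k$ converge to an infinite
non-random sequence $\omega$. For $k\ge i$ we have $T_i(z_k)<1/w_i$.
So $T_i$ does not tend to infinity along $\omega$, and the $i$th
gambler does not win.

\section{Local games and the infinite game}\label{s-glue}

The strategy is assembled from local ones. We borrow from~\cite{much}
the idea of having two kinds of local success: a small gain that
concedes nothing to A, and a fixed gain that concedes a little.

\medskip

\textbf{Lemma on the local game}. \emph{From $k$ and rationals
$\theta,\eta>0$ one can compute a rational $c\in(1,4/3]$ with the
following property. Given $\theta$, $\eta$ and any string $z$, M can
effectively enumerate pairwise incomparable extensions of $z$, each
labeled $1$ or $2$, so that the sets $E_1,E_2$ of strings with these
labels satisfy
\begin{equation}\label{budget}
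c\,\mu(E_1)+\tfrac43\,\mu(E_2)\le\mu(z).
\end{equation}
If $\Phi(z)\le\theta$, then some $x\in E_1$ has $\Phi(x)\le\theta$,
or some $x\in E_2$ has $\Phi(x)\le\theta+\eta$.}

\smallskip

It is essential that $c$ depends neither on $z$ nor on the speed of
convergence in (P2). We postpone the proof and first deduce the Main
Lemma.

Fix a rational $\theta_0$ with $\Phi(z)<\theta_0<1$. Put
$\eta_j=(1-\theta_0)2^{-j-1}$ and $\theta_{j+1}=\theta_j+\eta_j$, so
that all $\theta_j$ are less than $1$. Let $c_j$ be the constant for
$\theta_j,\eta_j$. Mathematician enumerates a tree of triples
$(x,j,w)$, starting from $(z,0,1)$; we call $w$ the \emph{stake}. For
each triple $(x,j,w)$ she runs the local strategy at $x$ with
parameters $\theta_j,\eta_j$. A string $y$ labeled $1$ produces the
child $(y,j,c_jw)$, and a string $y$ labeled $2$ produces the child
$(y,j+1,\frac43w)$. All these local games run in parallel.

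By~\eqref{budget}, the quantity $w\mu(x)$ at a triple is at least the
sum of the same quantities at its children. Let $V_n$ be the set of
sequences that extend the string of some triple with stake above
$4^n$. Summing over the first such triples on the branches of the
tree, we get $\mu(V_n)\le4^{-n}$. Therefore
        $$
t(x)=\sum_n2^n\mu(V_n\mid x)
        $$
is a finite supermartingale, and M can enumerate it from below. It is
at least $2^n$ at the string of every triple with stake above $4^n$.

By the lemma, the tree has an infinite branch of triples $(x,j,w)$
with $\Phi(x)\le\theta_j<1$. The stakes increase along this branch.
If label $2$ occurs infinitely often, they are multiplied by $4/3$
infinitely often. Otherwise $j$ is eventually constant, and they are
multiplied by the same $c_j>1$ at every later step. In both cases the
stakes tend to infinity, and M wins.

\section{The local game}\label{s-local}

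\subsection*{Informal discussion}

In Muchnik's game, a supermartingale that abstains at a node and is
large at one child must be large at the node itself. With look-ahead
this inference fails, and M never learns how far A is looking. Probes
provide a substitute. If $T_i$ is large on a sufficiently distant
probe, then it is almost as large on the region being probed.

So M labels $k$ probes in the left half of the tree, one for each
$T_i$, and waits until A makes $\Phi>\theta$ on all of them. Suppose
A does this with nearly the same vector $(T_1,\dots,T_k)$ at most
of these strings. If the probes are distant enough, then A has spent
almost his whole share on the left half, and little more than his
share is left for the right half. Then M moves to the right half,
having paid almost nothing for the left one. If she does not see this
happen, she tries probes that are more distant and twice as thin. The
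total cost of such attempts stays small.

Suppose instead that A uses noticeably different vectors. The square
root is strictly concave, so this costs him more at the root than a
constant vector would. When enough waste has accumulated, he can no
longer afford $\Phi>\theta$ even on a set slightly smaller than the
whole tree, and M labels such a set. Variance estimates were
introduced into games of this kind by Barmpalias and Liu~\cite{bl1}.

\subsection*{Winning strategy}

In this section all measures are divided by $\mu(z)$. For a non-empty
antichain $X$ put $\Phi(X)=\sum_i\sqrt{T_i(X)}$. By concavity,
$\Phi(X)$ is at least the mean of $\Phi(x)$ over $X$. In particular,
some $x\in X$ has $\Phi(x)\le\Phi(X)$. Suppose that the strings of
antichains $X_1,\dots,X_n$ together partition the set of infinite
extensions of $z$. Then $T_i(z)\ge\sum_j\mu(X_j)T_i(X_j)$, so concavity
also gives
\begin{equation}\label{parts}
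\Phi(z)\ge\sum_j\mu(X_j)\Phi(X_j).
\end{equation}

Choose positive rationals $\delta$, $\gamma\le\theta$ and
$\eps\le1/10$ with
        $$
2\delta\sqrt{2k}\le\eta/8,\qquad
\theta+\gamma\le\sqrt{\theta^2+\delta^2},\qquad
2\eps\theta\le\eta/8,
        $$
and put $q=\gamma\eps/(16\theta)$ and $c=1/(1-q)$. Partition the
infinite extensions of $z$ by two antichains $L$ and $R$, each of
measure between $2/5$ and $3/5$. For the uniform measure we take
$L=\{z0\}$ and $R=\{z1\}$.

Mathematician plays in rounds. She keeps the set $U$ of strings
labeled so far, initially empty, and a number $p=2^{-r}$, initially
such that $kp\le\eps/8$.

\textbf{A round}: For $i=1,\dots,k$ in turn, M chooses an integer $m$
greater than $1/\eps$, than all earlier values of $m$, and than the
lengths of all strings in $L\cup U$. From the probe $P(m,r)$ for
$T_i$ she selects the strings that extend an element of $L$ and no
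element of $U$. Call this antichain $B_i$. She labels its strings
with $1$ and adds them to $U$.

Let $B=B_1\cup\dots\cup B_k$. Now M waits until the enumeration
provides, for all $x\in B$, rationals $s_i(x)$ with
        $$
0\le s_i(x)\le\sqrt{T_i(x)},\qquad s_1(x)+\dots+s_k(x)>\theta.
        $$
Let $a_i$ and $\sigma_i$ be the mean and the standard deviation of
$s_i$ under $\mu$ conditioned on $B$, and let
$\sigma=\sigma_1+\dots+\sigma_k$. Computing $\sigma$ approximately,
M declares the round \emph{rough} or \emph{flat}, in such a way that
$\sigma>\delta$ in rough rounds and $\sigma<2\delta$ in flat ones.
After a flat round she halves $p$.

\textbf{Stopping}: The rounds stop as soon as one of two things
happens. In the \emph{first case}, the sum of the numbers $kp$ over
the rough rounds reaches $\eps/2$. In the \emph{second case}, the
enumeration, which M follows in parallel with the rounds, shows that
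$\Phi(L)>\theta-\eta/2$.

\textbf{Estimates}: By (P1), $\mu(B_i)\le p\mu(L)$. At any moment,
the sum of $kp$ is at most $\eps/4$ over the earlier flat rounds, less
than $\eps/2$ over the earlier rough rounds, and at most $\eps/8$ for
the current round. Hence $\mu(U)\le\eps\mu(L)$ throughout the rounds.
The lower bound in (P1) gives
$\mu(B_i)\ge(1-\eps)p\,(\mu(L)-\mu(U))$, so
\begin{equation}\label{size}
(1-2\eps)\,p\,\mu(L)\le\mu(B_i)\le p\,\mu(L).
\end{equation}
In a completed round $T_i(B)\ge a_i^2+\sigma_i^2$ and
$\sum_ia_i>\theta$. By the triangle inequality in the plane,
        $$
\Phi(B)\ge\sum_i\sqrt{a_i^2+\sigma_i^2}>\sqrt{\theta^2+\sigma^2}.
        $$
Thus $\Phi(B)>\theta$ in every completed round, and
$\Phi(B)>\theta+\gamma$ in every rough round.

\textbf{M's move in the first case}: She partitions the extensions of
$z$ not covered by $U$ by two antichains $Q$ and $F$ with
$q<\mu(Q)<2q$, and labels the strings of $F$ with $1$.

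\textbf{Why she wins}: We have $\mu(E_1)<1-q$ and $E_2$ is empty,
so~\eqref{budget} holds. By~\eqref{size}, the sets $B$ of the rough
rounds have total measure at least
$\frac45\cdot\frac\eps2\cdot\frac25>\frac\eps8$. Suppose that
$\Phi(x)>\theta$ for all $x\in F$. Apply~\eqref{parts} to $Q$, $F$
and the sets $B$ of all rounds:
        $$
\Phi(z)>\theta(1-2q)+\gamma\eps/8=\theta.
        $$
So if $\Phi(z)\le\theta$, some $x\in F$ has $\Phi(x)\le\theta$.

\textbf{M's move in the second case}: She labels the strings of $R$
with $2$.

\textbf{Why she wins}: The left side of~\eqref{budget} is at most
$\frac43(\eps+\frac35)<1$. If $\Phi(z)\le\theta$, then~\eqref{parts},
applied to $L$ and $R$, gives
        $$
\Phi(R)\le\theta+\frac{\mu(L)}{\mu(R)}\cdot\frac\eta2\le\theta+\eta.
        $$
So some $x\in R$ has $\Phi(x)\le\theta+\eta$.

\textbf{If neither case occurs}: Inequality~\eqref{budget} holds
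because $\mu(U)\le\eps$. If M waits forever in some round, then a
string labeled $1$ has $\Phi(x)\le\theta$, as required. It remains to
show that she cannot complete infinitely many rounds.

Suppose she does. Infinitely many of them are flat, since otherwise
$p$ is eventually constant and the first case occurs.
By~\eqref{size}, $\mu(B)/\mu(B_i)\le2k$. So by the Cauchy--Schwarz
inequality the mean of $s_i$ over $B_i$ differs from $a_i$ by at most
$\sqrt{2k}\,\sigma_i$. This mean is at most $\sqrt{T_i(B_i)}$. Hence
in every flat round
        $$
\sum_i\sqrt{T_i(B_i)}\ \ge\ \theta-\sqrt{2k}\,\sigma\ \ge\ \theta-\eta/8.
        $$
On the other hand, $m$ tends to infinity with the number of the
round. Summing (P2) over $y\in L$ and using~\eqref{size}, we get
$(1-2\eps)T_i(B_i)\le T_i(L)+o(1)$. Passing to the limit along the
flat rounds,
        $$
\Phi(L)\ge(1-2\eps)(\theta-\eta/8)\ge\theta-\eta/4.
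        $$
Then the enumeration eventually shows that $\Phi(L)>\theta-\eta/2$,
and the second case occurs after all. This proves the lemma on the
local game, and with it Theorem~1.

\section{A game on a finite tree, and dimension}\label{s-dim}

We now prove Theorem~2. The usual mixing argument (see~\cite{much,bl2})
gives maximal lower semicomputable supermartingales $t_0$ and $t_1$
that abstain on the odd and on the even positions respectively, with
$t_0(\Lambda)+t_1(\Lambda)\le1$. If some supermartingale of either
kind wins on $\omega$, then $t_0+t_1$ tends to infinity along
$\omega$, by Lemma~1. So it is enough to keep $t_0+t_1\le2$ on
infinitely many prefixes. For this purpose we may replace $t_i$ by
$\min\{t_i,3\}$.

Consider the following game on the tree of height $h$ rooted at a
string $z$, with a rational threshold $\theta\in(0,2]$. Adversary
enumerates two supermartingales of these two kinds, with values in
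$[0,3]$. Mathematician marks leaves one at a time, and after each mark
waits until $t_0+t_1>\theta$ at that leaf. She wants to end up waiting
forever, having marked few leaves.

\subsection*{The strategy}

Muchnik~\cite{much} compares such a game to the evaluation of an
AND-OR tree from left to right with shortcuts. We follow this order,
but use thresholds that move with the number of marked leaves.

Fix a rational $\kappa>0$ and give each node a pair of \emph{slopes}.
The root gets $(\kappa,\kappa)$. If $x$ has slopes $(a,b)$, then
        $$
x0\text{ gets }(b,\,2a+b),\qquad x1\text{ gets }(b,\,2a).
        $$
The \emph{price} $C(x)$ of a leaf is $\min\{\theta,a+b\}$, and the
price of an inner node is the mean of the prices of its children.

Let $x$ be a node with slopes $(a,b)$. Of $t_0$ and $t_1$, let $f$ be
the one that may bet at $x$, and $g$ the one that abstains. For
rationals $u,v$ of any sign with $u+v\le\theta-C(x)$ we define a
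procedure $\mathrm{Force}(x,u,v)$ that marks leaves above $x$. If it
terminates after marking $N$ leaves, it correctly reports one of the
inequalities
\begin{equation}\label{force}
f(x)\ge u+aN,\qquad g(x)\ge v+bN.
\end{equation}

\textbf{At a leaf}: If $a+b\ge\theta$, then $u+v\le0$. So $u\le0$ or
$v\le0$, and M reports the corresponding inequality with $N=0$.
Otherwise she marks $x$ and waits until the current values satisfy
$f(x)+g(x)>\theta$. Since $\theta\ge(u+a)+(v+b)$, these values satisfy
one of the inequalities with $N=1$.

\textbf{At an inner node}: The roles of $f$ and $g$ are exchanged at
the children. Mathematician calls $\mathrm{Force}(x0,v,u')$ with
$u'=\theta-C(x0)-v$. Suppose it marks $N_0$ leaves. If it reports
$g(x0)\ge v+bN_0$, she is done, because $g(x)\ge g(x0)$. Otherwise
        $$
f(x0)\ge u'+(2a+b)N_0,
        $$
and she calls $\mathrm{Force}(x1,v+bN_0,u'')$ with
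$u''=\theta-C(x1)-v-bN_0$. Suppose this call marks $N_1$ leaves. If it
reports $g(x1)\ge v+bN_0+bN_1$, she is done as before. Otherwise
$f(x1)\ge u''+2aN_1$, and
        $$
f(x)\ge\frac{f(x0)+f(x1)}2\ge\theta-C(x)-v+a(N_0+N_1)\ge u+a(N_0+N_1).
        $$

\textbf{The number of marks}: If $u,v\ge0$, then
$\mathrm{Force}(z,u,v)$ never marks more than $3/\kappa$ leaves,
whether or not it terminates. Indeed, at any moment A could legally
raise both supermartingales to the constant $3$. The procedure would
then terminate, and~\eqref{force} would give $\kappa N\le3$.

\subsection*{The price of the root}

For a node with slopes $(a,b)$ put $\ell=11a+9b$. The values at its
children are $18a+20b$ and $18a+11b$. Both lie between $\ell$ and
$3\ell$, and
        $$
2.76\,\ell^2-(18a+20b)(18a+11b)=9.96\,a^2-11.52\,ab+3.56\,b^2\ge0,
        $$
since $11.52^2<4\cdot9.96\cdot3.56$. So along a uniformly random path
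$\log_2\ell$ has bounded increments, with conditional mean at most
$\frac12\log_22.76<0.7324$. At the root $\ell=20\kappa$. By the
Azuma--Hoeffding inequality, all but an exponentially small (in $h$)
fraction of the leaves have
        $$
a+b\le\ell\le20\kappa\cdot2^{0.7326h}.
        $$
The other leaves have price at most $2$. Take
$\kappa=2^{-\lceil0.7328h\rceil}$. Then $C(z)$ is exponentially small
in $h$, uniformly in $z$ and $\theta$. Fix $h_0\ge4$ such that
$C(z)\le1/h^2$ for all $h\ge h_0$.

(The arithmetic mean of the slopes grows faster, by the factor
$(1+\sqrt{33})/4\approx2^{0.754}$ per level, which is familiar from
randomized evaluation of AND-OR trees~\cite{sw}. We do better because
M skips the rare leaves with large slopes.)

\subsection*{Joining the trees}

Put $\theta_{h_0}=1$ and $\theta_{h+1}=\theta_h+3/h^2$; all these
numbers are at most $2$. We construct strings
$\Lambda=z_{h_0}\pre z_{h_0+1}\pre\ldots$ with
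$t_0(z_h)+t_1(z_h)\le\theta_h$. Given $z_h$, consider the tree of
height $h$ rooted there, with threshold $\theta_{h+1}$. Let $u$ and $v$
be the least multiples of $1/h^2$ that strictly exceed the limit
values $f(z_h)$ and $g(z_h)$. Then
        $$
u+v\le\theta_h+2/h^2\le\theta_{h+1}-C(z_h),
        $$
so $\mathrm{Force}(z_h,u,v)$ is defined. It cannot terminate, since
both inequalities~\eqref{force} are false. Let $z_{h+1}$ be the leaf
where it waits forever.

Given $z_h$ and $h$, this leaf can be computed from $u$, $v$ and its
ordinal number among the marked leaves. That takes $0.7328h+O(\log h)$
bits. The first $n$ bits of the limit sequence $\omega$ meet
$O(\sqrt n)$ trees, each of height $O(\sqrt n)$, so
        $$
K(\omega\cut n)\le0.7328\,n+O(\sqrt n\log n).
        $$
Theorem~2 is proved.

\section{Other computable measures}\label{s-meas}

Now let $\mu$ be any computable measure with $\mu(x)>0$ for all $x$.
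Supermartingales, abstention, $\mm$ and randomness are defined as in
Section~1, and there are no oracles. Muchnik~\cite{much} extends his
theorem to measures whose conditional probabilities
$\mu(xb)/\mu(x)$ are bounded away from zero. It is enough to assume
that the skipped bits carry an infinite amount of information.

A \emph{schedule} is a decidable set $S$ of strings. Let $\mu_S(x)$
be the product of the ratios $\mu(yb)/\mu(y)$ over all prefixes $yb$
of $x$ with $y\in S$. Call $S$ \emph{essential} if
$\mu_S(\omega\cut n)\to0$ for $\mu$-almost every $\omega$. Under
Muchnik's assumption the two \emph{parity schedules}, the strings of
even length and the strings of odd length, are both essential.

\medskip

\textbf{Theorem 3}.
\emph{If $\mu$ has no atoms, there is a $\mu$-non-random sequence on
which no lower semicomputable $\mu$-supermartingale wins if it
abstains at all strings of some essential schedule.}

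\smallskip

(If an essential schedule exists, then $\mu$ has no atoms, since
$\mu\le\mu_S$.)

\textbf{Proof}: Lemma~1, the Main Lemma and the construction of
$\omega$ from it carry over unchanged. Indeed, the largest measure of
a string of length $n$ tends to zero, so the antichains $L,R,Q,F$ can
be found by search. Thus we only have to show that a supermartingale
$T$ that abstains at all strings of an essential schedule $S$ admits
probes.

Fix $m$, $p=2^{-r}$ and a string $y$ of length $m$. Assign half-open
intervals to the extensions of $y$, starting with $I(y)=[0,1)$. If
$x\in S$, then $I(x0)$ and $I(x1)$ divide $I(x)$ in the ratio
$\mu(x0):\mu(x1)$. Otherwise $I(x0)=I(x1)=I(x)$. Choose a point
$\zeta\in[0,1)$ uniformly, and extend $y$ as follows. At strings in
$S$, go to the child whose interval contains $\zeta$. At other
strings, choose the child at random with the conditional
probabilities of $\mu$. The resulting sequence has distribution
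$\mu(\cdot\mid y)$, and it passes through $x$ only if $\zeta\in I(x)$.

For each fixed $\zeta$, the values of $T$ along this sequence form a
non-negative supermartingale. So every antichain $X$ of strings with
$\sup I(x)<p$ satisfies
        $$
\mu(X)\le p\,\mu(y),\qquad \sum_{x\in X}\mu(x)T(x)\le p\,\mu(y)T(y).
        $$
The length of $I(x)$ is $\mu_S(x)/\mu_S(y)$, which almost surely tends
to zero along the sequence. Hence the strings with $\sup I(x)<p$ cover
measure exactly $p\mu(y)$. They are enumerable, so we can find such an
antichain $X$ with $\mu(X)>(1-1/m)p\mu(y)$. The union of these
antichains over all $y$ of length $m$ satisfies (P1) and (P2). This
proves the theorem.

\medskip

For independent bits we obtain a complete answer.

\medskip

\textbf{Corollary}. \emph{Let the bits be independent, the $n$th
being $1$ with probability $p_n\in(0,1)$, where $(p_n)$ is computable.
Muchnik's paradox holds for this measure if and only if the series
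$\sum\min\{p_n,1-p_n\}$ diverges both over even $n$ and over odd $n$.}

\textbf{Proof}: If both series diverge, both parity schedules are
essential. Suppose that, say, the series over odd $n$ converges, and
let $\omega$ be non-random. For each odd $n$ compute a bit $e_n$ of
probability greater than $1/3$, and let $q_n$ be the probability of
the opposite bit. Then $q_n\le2\min\{p_n,1-p_n\}$, so
$\sum q_n<\infty$. The function
        $$
\#\{\text{odd }n\le|x|: x_n\ne e_n\}+\sum_{\text{odd }n>|x|}q_n
        $$
is a lower semicomputable supermartingale that abstains on the even
positions. It wins if $\omega_n\ne e_n$ for infinitely many odd $n$.
Otherwise, after changing finitely many $e_n$ and $q_n$, we have
$\omega_n=e_n$ for all odd $n$. Let $x^*$ be $x$ with its odd bits
replaced by the bits $e_n$. Then
$\mm(x^*)\prod_{\text{odd }n\le|x|}(1-q_n)$ is a lower semicomputable
supermartingale that abstains on the odd positions. It wins on
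$\omega$ because the infinite product is positive.

\medskip

Finally, ``almost every'' cannot be weakened in Theorem~3 either. Take
an effectively open set of uniform measure less than $\eps$ that
contains all sequences non-random for the uniform measure. It is
generated by a decidable set $G$ of strings, closed under extension.
Let $\mu$ produce fair bits until the current string is in $G$; after
that the $n$th bit is $1$ with probability $2^{-n}$. With probability
greater than $1-\eps$ the sequence never enters $G$, and then
$\mu_S\to0$ for both parity schedules.

Nevertheless the paradox fails for $\mu$. A sequence that never enters
$G$ is $\mu$-random, since $2^{|x|}\mu(x)\mm(x)$ is a supermartingale
for the uniform measure and equals $\mm$ along it. A sequence that
enters $G$ and has finitely many ones is an atom, and so is also
$\mu$-random. Any other sequence has, after entering $G$, infinitely
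many ones at positions of one parity. Count the ones at such positions
after the entry into $G$, and add the sum of $2^{-n}$ over all
$n>|x|$ of that parity. This supermartingale abstains on the positions
of the other parity, and it wins.

\end{document}
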